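\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\pw}{\pi_{\mathrm{win}}}
\newcommand{\pl}{\pi_{\mathrm{loss}}}

\title{Worst-case variance and minimax sample size for win statistics\\ in cluster-randomized trials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Trials with prioritized composite endpoints are often analyzed through the win ratio, the win odds or the net benefit. Under cluster randomization, the available sample size formulas either assume that outcomes can be ranked or require probabilities for triplets of participants. We ask how large the variance can be when only the effect size, the tie probability and the design effect are specified. Under the null hypothesis and local alternatives, we find the exact maximum over all comparison rules, transitive or not, at every tie probability. This gives a closed-form minimax number of clusters with no triplet probabilities. The familiar factor $(1-\pi_{\mathrm{tie}}^2)/3$ turns out to be an upper bound for every rule, and it can be attained only when $\pi_{\mathrm{tie}}$ is zero or the reciprocal of an integer. For fixed alternatives with a monotone treatment effect, we prove a closed-form bound that covers all three statistics, unequal allocation and informative cluster size. It extends the Birnbaum--Klose bound to ties and non-transitive rules. For the net benefit $W_D$ in a balanced design, it is exact when ties are absent or frequent, and it is always within $\frac23W_D^{3/2}$ of the maximum, on the scale of the factor above. A published trial illustrates the calculation.
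\end{abstract}

\section{Introduction}

In a cluster-randomized trial (CRT), participants from the same cluster tend to have similar outcomes. The usual way to plan such a trial is to take a variance for one participant and multiply it by a design effect, which depends on the intracluster correlation coefficient (ICC) and the cluster sizes. When the endpoint is a hierarchy of outcomes, the analysis is often based on pairwise comparisons, summarized by the net benefit \citep{buyse}, the win ratio \citep{pocock} or the win odds \citep{brunner}. The participant-level variance then depends on the comparison rule. Censoring and clinical margins can make this rule non-transitive, so classical rank formulas need not apply.

Under individual randomization, \citet{yu} gave a formula in which ties enter through the factor $(1-\pi_{\mathrm{tie}}^2)/3$, and \citet{barnhart} carried it to other win measures. \citet{mao} and \citet{forss} instead compute the variance from a working model for the outcomes. For CRTs, \citet{zhang} and \citet{fang26} developed tests, and \citet{lee} and \citet{chen} studied estimands under informative cluster size. The design problem was taken up by \citet{fcl}, who assume noninformative cluster size. Their Theorem~3.2 combines $(1-\pi_{\mathrm{tie}}^2)/3$ with a rank-based design effect for a single uncensored endpoint. For composite endpoints, their Theorem~3.3 replaces this factor by one involving three triplet probabilities, which must come from pilot data or a generative model.

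A separate literature bounds the variance without specifying the outcome distribution. For continuous scalar outcomes, \citet{bk} obtained sharp bounds on the Mann--Whitney variance given the effect size, with and without stochastic ordering. The bound without ordering extends to ties \citep{bamber}, but it is $50\%$ above the null variance of a continuous outcome. Recently, \citet{phai} bounded sharply the ratio of the true variance to the null variance of the pooled distribution, for ordinal outcomes. To our knowledge, the worst case at a given tie probability has not been determined for general comparison rules, even under the null hypothesis.

This article makes three contributions. First, we solve that problem under the null hypothesis, for every rule and every tie probability (Theorem~\ref{thm:null}). The solution links the variance to the triangle density theorem of \citet{razborov}. Second, we bound the variance under fixed monotone alternatives and show how close the bound is to the best possible (Theorems~\ref{thm:alt} and~\ref{thm:sharp}). Third, we obtain the smallest number of clusters that guarantees a target local power for all comparison rules (Corollary~\ref{cor:minimax}). Proofs are in the Appendix.

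\section{Notation, setup and win statistics}\label{sec:setup}

Of $M$ independent clusters, $M_a$ are assigned to arm $a$, where $a=1$ is intervention, $a=0$ is control, and $M_a/M\to q_a\in(0,1)$. Cluster $i$ has arm $A_i$, size $N_i\ge1$ and outcomes $Y_{i1},\dots,Y_{iN_i}$ in a measurable space $\mathcal Y$. Clusters in the same arm are identically distributed, and their size has mean $\overline N_a$ and finite coefficient of variation $\mathrm{CV}_a$. Dependence within a cluster is arbitrary, and size may be related to outcome. Arm $a$ has $n_a$ participants, and its participant-level outcome distribution is
\[
F_a(\cdot)=\overline N_a^{\,-1}\,\E_a\Big\{\sum_{j=1}^{N_i}\I(Y_{ij}\in\cdot)\Big\}.
\]

A \emph{comparison rule} is any measurable $s:\mathcal Y^2\to\{-1,0,1\}$ with $s(y,y')=-s(y',y)$. Neither wins nor ties need be transitive. Let $\pw$, $\pl$ and $\pi=\pi_{\mathrm{tie}}$ be the probabilities of $s=1$, $s=-1$ and $s=0$ under $F_1\times F_0$. The estimands are
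\[
W_D=\pw-\pl,\qquad W_R=\frac{\pw}{\pl},\qquad W_O=\frac{1+W_D}{1-W_D}.
\]
These are individual-pair estimands, and they are estimated from the proportions of wins and losses among the $n_1n_0$ cross-arm pairs. We write $\Delta$ for the effect on the chosen scale, and assume $\pw,\pl>0$ on the two ratio scales.

All three scales can be treated together by giving a tie the score $\kappa$. Put $h_\kappa=s+\kappa\,\I(s=0)$, whose mean is $\mu=W_D+\kappa\pi$, and choose $\kappa$ and a constant $C$ as follows.
\begin{center}
\begin{tabular}{lccc}
\toprule
$\Delta$ & $\kappa$ & $\mu$ & $C$\\
\midrule
$W_D$ & $0$ & $W_D$ & $1$\\
$\log W_O$ & $0$ & $W_D$ & $2/(1-W_D^2)$\\
$\log W_R$ & $W_D/(1-\pi)=\tanh(\Delta/2)$ & $\kappa$ & $2/\{(1-\pi)(1-\kappa^2)\}$\\
\bottomrule
\end{tabular}
\end{center}
Define the centered scores and their variances by
\[
\psi_1(y)=\int h_\kappa(y,y')F_0(dy')-\mu,\qquad
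\psi_0(y')=\int h_\kappa(y,y')F_1(dy)-\mu,\qquad
\zeta_a=\int\psi_a^2\,dF_a .
\]
The within-arm ICC of the score and the design effect are
\[
\rho_a=\frac{\E_a\sum_{j\ne j'}\psi_a(Y_{ij})\psi_a(Y_{ij'})}{\zeta_a\,\E_a\{N_i(N_i-1)\}},\qquad
\mathrm{VIF}_a=1+\rho_a\{(1+\mathrm{CV}_a^2)\overline N_a-1\},
\]
with $\rho_a=0$ if the denominator vanishes. Under the null hypothesis and noninformative cluster size, $\rho_a$ is the generalized rank ICC of \citet{fcl}. Finally, set
\[
\lambda_a=\frac{\mathrm{VIF}_a}{q_a\overline N_a},\qquad \lambda=\lambda_1+\lambda_0,\qquad
\omega=\frac{\lambda_1}{\lambda},\qquad \bar\zeta=\omega\zeta_1+(1-\omega)\zeta_0,
\]
where we assume $\lambda>0$. We call the design \emph{balanced} if $\omega=1/2$. This holds with equal allocation when the arms share $\overline N$, $\mathrm{CV}$ and $\rho$, and then $\lambda=4\,\mathrm{VIF}/\overline N$.

\section{Hypothesis testing and statistical power in CRTs}

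We start from the standard projection argument for clustered $U$-statistics \citep{zhang,fang26}, written in design-effect form. Let hats denote empirical versions, and let
\[
\widehat\sigma^2=\widehat C^2\sum_{a=0}^1 n_a^{-2}\sum_{i:A_i=a}\Big\{\sum_{j}\widehat\psi_a(Y_{ij})\Big\}^2 .
\]

\begin{proposition}\label{prop:clt}
As $M\to\infty$, $\sqrt M(\widehat\Delta-\Delta)\xrightarrow{d}\mathcal N(0,v)$ and $M\widehat\sigma^2\xrightarrow{p}v$, where $v=C^2\lambda\bar\zeta$. The conclusion persists if the rule and outcome laws vary with $M$, provided that the cluster size laws are fixed, $\pw$ and $\pl$ stay away from zero, and $C^2\lambda\bar\zeta\to v$.
\end{proposition}

The design inputs determine $C$ and $\lambda$. The only remaining unknown is $\bar\zeta$, and we now bound it.

\subsection{The null hypothesis}

When $F_1=F_0$ we have $\kappa=0$ and $\zeta_1=\zeta_0=:\zeta$. For $0<\pi\le1$, let
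\begin{equation}\label{eq:xy}
k=\lfloor1/\pi\rfloor,\qquad t=\sqrt{\frac{(k+1)\pi-1}{k}},\qquad x=\frac{1+t}{k+1},\qquad y=\frac{1-kt}{k+1}.
\end{equation}
Then $0\le y\le x$, $kx+y=1$ and $kx^2+y^2=\pi$. Define
\begin{equation}\label{eq:psi}
\Psi(\pi)=\frac{1-kx^3-y^3}{3},\qquad \Psi(0)=\frac13 .
\end{equation}
The function $\Psi$ is continuous on $[0,1]$, and $\Psi(\pi)=(1-\pi)/2$ for $\pi\ge1/2$.

\begin{theorem}\label{thm:null}
For every comparison rule and every $F_1=F_0$ with tie probability $\pi$,
\[
\zeta\le\Psi(\pi)\le\frac{1-\pi^2}{3}.
\]
The first inequality is an equality for an ordinal outcome with category probabilities $(x,\dots,x,y)$, or for a continuous outcome if $\pi=0$. The second is an equality if and only if $\pi=0$ or $1/\pi$ is an integer. Every value in $[0,\Psi(\pi)]$ is taken by $\zeta$ for some rule and distribution with tie probability $\pi$.
\end{theorem}

We draw three consequences. First, the factor used by \citet{yu} and \citet{fcl} is conservative under the null for every rule, including censored hierarchies. It is not in general the variance, even for a single endpoint. If $\pi>1/2$, replacing it by $\Psi$ multiplies the sample size by $3/\{2(1+\pi)\}$, which tends to $3/4$ as $\pi\to1$.

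Second, the triplet probabilities in Theorem~3.3 of \citet{fcl} enter the leading term only through $4Q-1$, where $Q=p_{WW}+p_{WT}+p_{TT}/4$ in their notation. Under the null this quantity is $\zeta$. Theorem~\ref{thm:null} therefore gives its exact range at a given tie probability. In particular, non-transitivity never pushes the variance above that of the worst ordinal outcome with the same tie probability.

Third, the theorem applies to empirical distributions. For any $n$ outcomes, the scores $\phi_j=\sum_l s(Y_j,Y_l)$ of \citet{fs} satisfy $\sum_j\phi_j^2\le n^3\Psi(\widetilde\pi)$, where $\widetilde\pi$ is the proportion of ties among all $n^2$ ordered pairs.

\subsection{Fixed alternatives}

We use the following version of stochastic ordering, which makes sense for any rule.
\begin{itemize}
\item[(M)] There is a pair $(Y(1),Y(0))$ with marginals $F_1$ and $F_0$ such that, for an independent copy $(Y'(1),Y'(0))$,
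\[
s\{Y(1),Y'(0)\}\ge s\{Y(0),Y'(1)\}\quad\text{almost surely.}
\]
\end{itemize}
In words, a participant never fares worse against another by being the one who is treated. Condition (M) implies $W_D\ge0$. It holds whenever $s\{Y(1),y\}\ge s\{Y(0),y\}$ for all $y$, because both sides can then be compared with $s\{Y(0),Y'(0)\}$. It thus covers the null hypothesis and stochastically ordered scalar outcomes, with or without a margin. It also covers the rule that compares death and then hospitalization over the shared follow-up, provided that treatment delays both events and leaves censoring unchanged. An example is the frailty--copula model of \citet{fcl} with $\eta_H,\eta_D\ge0$ and $\eta_C=0$.

\begin{theorem}\label{thm:alt}
Let $\kappa,\omega\in[0,1]$. For every comparison rule and every $F_1,F_0$ satisfying \textup{(M)}, we have $\bar\zeta\le\min(B,B_0)$, where
\begin{align*}
B&=(1-\kappa^2)\Psi(\pi)+\frac{\kappa^2}{3}+\frac23\mu^{3/2}-\mu^2+2\,|2\omega-1|\,(\mu-\mu^{3/2}),\\
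B_0&=\max(\omega,1-\omega)\,(1-\pi+\kappa^2\pi-\mu^2).
\end{align*}
\end{theorem}

The bound $B_0$ is the classical one \citep{bk,bamber} and does not need (M). The new bound is $B$. In a balanced design it reads
\begin{align*}
B&=\Psi(\pi)+\tfrac23W_D^{3/2}-W_D^2 &&\text{for the net benefit and win odds},\\
B&=(1-\kappa^2)\Psi(\pi)+\tfrac23(\kappa^{3/2}-\kappa^2) &&\text{for the win ratio}.
\end{align*}
To assess these bounds, fix $W_D\ge0$ and $\pi\ge0$ with $W_D+\pi\le1$. Let $\mathcal V$ be the supremum of $\bar\zeta$ over all rules and all $F_1,F_0$ that satisfy (M) and have these values of $W_D$ and $\pi$.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item[(i)] If $W_D=\kappa=0$, then $\mathcal V=B=\Psi(\pi)$ for all $\pi$ and $\omega$.
\item[(ii)] If $\pi=0$, then $\mathcal V=B$ for all $W_D$, $\kappa$ and $\omega$.
\item[(iii)] If $\kappa=0$, $\omega=1/2$ and $\pi\ge(1-W_D^2)/2$, then $\mathcal V=B_0$.
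\item[(iv)] If $\kappa=0$ and $\omega=1/2$, then $B-\frac23W_D^{3/2}\le\mathcal V\le B$ for all $W_D$ and $\pi$.
\item[(v)] If \textup{(M)} is dropped, the supremum is $B_0$.
\end{enumerate}
All the lower bounds are achieved by scalar outcomes with their usual order. These outcomes can be realized in a CRT with any cluster size laws and any $\rho_1,\rho_0\in[0,1]$.
\end{theorem}

For continuous scalar outcomes, part (ii) is the first-order form of the bound of \citet{bk} under stochastic ordering. Part (v) shows that $B_0$ cannot be lowered without some condition linking the arms.

The term $\frac23W_D^{3/2}$ matters. Take clusters of size one and equal allocation, so that $\lambda=4$. The expression in Theorem~3.2 of \citet{fcl} then gives $\frac43(1-\pi^2)-W_D^2$ for the limiting variance of $\sqrt M\,\widehat W_D$. At $\pi=0$ and $W_D=0.2$ this is $1.293$, whereas the stochastically ordered example in part (ii) has $v=1.412$. For a binary outcome with success probability $0.1$ in both arms, the expression gives $0.437$, whereas $v=0.360$. That expression is therefore an approximation that can err in either direction.

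The same results settle the sample size problem under local alternatives. Consider the test that declares benefit when $\widehat\Delta>z_{1-\alpha/2}\widehat\sigma$, on any of the three scales.

\begin{corollary}\label{cor:minimax}
Fix the cluster size laws and $\lambda_1,\lambda_0$. Consider a sequence of trials, with arbitrary comparison rules, in which $\sqrt M\,W_D\to\delta>0$ and the tie probability tends to $\pi<1$. Suppose that \textup{(M)} holds throughout, or that the total variation distance between $F_1$ and $F_0$ tends to zero. Then
\[
\liminf_{M\to\infty}\ \mathrm{Power}\ \ge\ \Phi\Big(\delta\big/\sqrt{\lambda\Psi(\pi)}-z_{1-\alpha/2}\Big).
\]
If $\rho_1,\rho_0\in[0,1]$, some sequence of stochastically ordered scalar outcomes attains this value in the limit. Hence, to first order, the least number of clusters that guarantees power $1-\beta$ is
\begin{equation}\label{eq:mstar}
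M^*=(z_{1-\alpha/2}+z_{1-\beta})^2\,\frac{\lambda\,\Psi(\pi)}{W_D^2}.
\end{equation}
\end{corollary}

\section{Implementation considerations}

The calculation has three steps. First, specify $\Delta$ and $\pi$, and read $\kappa$, $\mu$ and $C$ from the table in Section~\ref{sec:setup}. Second, specify the allocation, the cluster size moments and the ICCs, which give $\lambda$ and $\omega$. Third, compute
\begin{equation}\label{eq:M}
M=(z_{1-\alpha/2}+z_{1-\beta})^2\,\frac{C^2\lambda\min(B,B_0)}{\Delta^2}.
\end{equation}
Under (M), this is at least the normal-approximation sample size based on the true asymptotic variance. Since $\lambda\bar\zeta=\lambda_1\zeta_1+\lambda_0\zeta_0$, the statement remains true when upper bounds are substituted for the ICCs. If (M) is doubtful, for example because treatment may harm a subgroup or alter censoring, $B_0$ can be used alone. A trustworthy pilot estimate of $\bar\zeta$ may justify a smaller trial, and \eqref{eq:M} then shows how much depends on that estimate.

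\section{Numerical comparison}

Table~\ref{tab:num} evaluates the formulas for the net benefit in a balanced design. With few ties, $\Psi$ is close to the conventional factor, and the main gain is a guarantee that costs much less than $B_0$. With many ties, the required sample size is also reduced.

\begin{table}[ht]
\centering
\caption{Variance factors for $\kappa=0$ and $\omega=1/2$. Intervals are those of Theorem~\ref{thm:sharp}(iv), and single values of $\mathcal V$ are exact up to rounding.}\label{tab:num}
\begin{tabular}{ccccc}
\toprule
& \multicolumn{2}{c}{$W_D=0$} & \multicolumn{2}{c}{$W_D=0.1$}\\
$\pi$ & $(1-\pi^2)/3$ & $\mathcal V=\Psi(\pi)$ & $\mathcal V$ & $B_0$\\
\midrule
0.0 & 0.3333 & 0.3333 & 0.3444 & 0.4950\\
0.2 & 0.3200 & 0.3200 & $[0.3100,\,0.3311]$ & 0.3950\\
0.4 & 0.2800 & 0.2764 & $[0.2664,\,0.2875]$ & 0.2950\\
0.6 & 0.2133 & 0.2000 & 0.1950 & 0.1950\\
0.8 & 0.1200 & 0.1000 & 0.0950 & 0.0950\\
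\bottomrule
\end{tabular}
\end{table}

\section{An illustrative data example}

For the STRIDE trial, with death ranked above fall-related injury, \citet{fcl} report $W_D=0.04$, $\pi=0.371$, $\overline N=63.4$, $\mathrm{CV}=0.517$ and a rank ICC of $0.003$. We use these rounded values as planning inputs for both arms, with equal allocation, $\alpha=0.05$ and power $80\%$. Then $\lambda=0.0781$ and $\Psi(\pi)=0.2847$, and \eqref{eq:mstar} gives $110$ clusters.

At the fixed alternative, Theorem~\ref{thm:sharp}(iv) places $\mathcal V$ between $0.2831$ and $0.2885$. The worst-case requirement under (M) is therefore between $109$ and $111$ clusters. Without (M) it is $121$. The reported triplet probabilities give $4Q-1=0.226$, which corresponds to $87$ clusters. The difference between $87$ and about $110$ is the price of planning without that information.

\section{Discussion}

Under local alternatives, the effect size, tie probability and design effect determine a sharp sample size for all three win statistics, whatever the comparison rule. The least favorable endpoint is an ordinary scalar one. Under fixed monotone alternatives, the same inputs give an explicit upper bound on the variance.

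Two limitations remain. First, we have not determined $\mathcal V$ exactly outside cases (i)--(iii) of Theorem~\ref{thm:sharp}. For the net benefit in a balanced design, the open region is $W_D>0$ and $0<\pi<(1-W_D^2)/2$, where we only locate $\mathcal V$ to within $\frac23W_D^{3/2}$. We conjecture that scalar outcomes are least favorable there too. Second, the power statements are asymptotic in the number of clusters. They do not replace small-sample corrections or permutation tests \citep{fang26}, and the ICC must still be specified.

\appendix
\section{Proof of Proposition~\ref{prop:clt}}

Let $\xi$ be a bounded kernel with mean $\bar\xi$ under $F_1\times F_0$. Write $\xi(y,y')=\bar\xi+\xi_1(y)+\xi_0(y')+\xi_2(y,y')$, where $\xi_1$ and $\xi_0$ are its centered projections. The cross-arm average of $\xi$, minus $\bar\xi$, equals
\[
\sum_{a}\frac1{n_a}\sum_{i:A_i=a}\sum_j\xi_a(Y_{ij})+\frac1{n_1n_0}\sum_{i:A_i=1}\sum_{i':A_{i'}=0}R_{ii'},\qquad R_{ii'}=\sum_{j,l}\xi_2(Y_{ij},Y_{i'l}).
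\]
By the definition of $F_a$, each $R_{ii'}$ has conditional mean zero given either cluster, so these terms are uncorrelated. As $|R_{ii'}|\le4\|\xi\|_\infty N_iN_{i'}$ and $n_a\ge M_a$, the last term is $O_p(M^{-1})$. The cluster sums of $\xi_a$ are centered, independent and bounded by $2\|\xi\|_\infty N_i$. Lindeberg's condition therefore holds, also for triangular arrays.

Apply the delta method to the win and loss proportions. On each scale the linearized kernel is $C(h_\kappa-\mu)$; for the win ratio this is the identity $\I(s=1)/\pw-\I(s=-1)/\pl=C(h_\kappa-\kappa)$. Since $\E_a\{\sum_j\psi_a(Y_{ij})\}^2=\overline N_a\zeta_a\mathrm{VIF}_a$ and $n_a/M\to q_a\overline N_a$ in probability, the limiting variance is $v$.

For the variance estimator, $\widehat\psi_1(y)-\psi_1(y)=e(y)+o_p(1)$ uniformly in $y$. Here $e(y)$ is the average of $h_\kappa(y,\cdot)-\mu-\psi_1(y)$ over the control participants. It is independent of the intervention arm, and $\sup_y\E\,e(y)^2\le4\,\E_0(N_i^2)/M_0$. Hence $M^{-1}\sum_{i:A_i=1}\{\sum_je(Y_{ij})\}^2=O_p(M^{-1})$. The other arm is symmetric, and the law of large numbers completes the proof. \qed

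\section{Proof of Theorem~\ref{thm:null}}

We use the following result, with $k,x,y$ as in \eqref{eq:xy}.

\medskip\noindent\textbf{Triangle density theorem} \citep{razborov}. \emph{Suppose that a sequence of graphs has order tending to infinity and edge density tending to $1-\pi$. Then the lower limit of the proportion of vertex triples that form triangles is at least $1-3\pi+2(kx^3+y^3)$, or $1$ if $\pi=0$.}
\medskip

This value is the triangle density of the complete multipartite graph with part proportions $(x,\dots,x,y)$. By \eqref{eq:psi}, it equals $3(1-\pi)-6\Psi(\pi)$.

Let $Y_1,Y_2,\dots$ be independent with law $F_1=F_0$, and write $s_{ij}=s(Y_i,Y_j)$. By antisymmetry, $\zeta=\E(s_{12}s_{13})=-\E(s_{12}s_{23})$. Expanding the square gives
\begin{equation}\label{eq:curl}
\E(s_{12}+s_{23}+s_{31})^2=3(1-\pi)-6\zeta .
\end{equation}
Without ties, this is the circular triad identity of \citet{kendall}. In general it is an instance of the Hodge decomposition of pairwise comparisons \citep{jiang}.

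If none of the three pairs is tied, the sum in \eqref{eq:curl} is odd, so its square is at least $1$. Thus $3(1-\pi)-6\zeta\ge\tau$, where $\tau=\Prob(s_{12}s_{23}s_{31}\ne0)$. Form a graph on $\{1,\dots,n\}$ by joining $i$ and $j$ when $s_{ij}\ne0$. By the strong law for $U$-statistics, its edge and triangle densities converge almost surely to $1-\pi$ and $\tau$. The triangle density theorem gives $\tau\ge3(1-\pi)-6\Psi(\pi)$, and hence $\zeta\le\Psi(\pi)$. (The elementary bound $\tau\ge(1-\pi)(1-2\pi)$ of \citet{goodman} already gives $\zeta\le(1-\pi^2)/3$.)

For an ordinal outcome with probabilities $p_b$, we have $\pi=\sum p_b^2$. The sum in \eqref{eq:curl} is $\pm1$ if the three categories are distinct and $0$ otherwise. Its second moment is thus $1-3\pi+2\sum p_b^3$, so
\begin{equation}\label{eq:ord}
\zeta=\frac{1-\sum_bp_b^3}{3}.
\end{equation}
Likewise $\zeta=1/3$ for a continuous outcome. This proves attainment. By the Cauchy--Schwarz inequality, $\sum p_b^3\ge(\sum p_b^2)^2$, with equality exactly when the nonzero $p_b$ are equal. Applied to $(x,\dots,x,y)$, this gives the second inequality and its equality cases.

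Finally, let $\gamma\in[0,1]$. Attach to the extremal outcome $Y$ an independent uniform point $X$ of the circle $\mathbb R/\mathbb Z$, and let $d\in(-\frac12,\frac12]$ represent $X-X'$. Use the rule $\I(Y\ne Y')\sgn(d)$ when $\gamma/2<|d|<1/2$, and $\sgn(Y-Y')$ otherwise. The ties are unchanged and the score is multiplied by $\gamma$, so $\zeta=\gamma^2\Psi(\pi)$. \qed

\section{Proof of Theorem~\ref{thm:alt}}

The orthogonal decomposition of $h_\kappa$ gives $\zeta_1+\zeta_0\le\Var(h_\kappa)=1-\pi+\kappa^2\pi-\mu^2$, so $\bar\zeta\le B_0$.

For the other bound, let $Z=(Y(1),Y(0))$ be as in (M), with independent copy $Z'$, and set $h(Z,Z')=s\{Y(1),Y'(0)\}$. Then (M) says that
\begin{equation}\label{eq:mono}
h(Z,Z')+h(Z',Z)\ge0\quad\text{almost surely.}
\end{equation}
We continue to write $h_\kappa=h+\kappa\I(h=0)$. Define its row and column means and their average second moment by
\[
r(z)=\E\,h_\kappa(z,Z'),\qquad c(z)=\E\,h_\kappa(Z',z),\qquad K=\tfrac12(\E r^2+\E c^2).
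\]
Since $\zeta_1=\E r^2-\mu^2$ and $\zeta_0=\E c^2-\mu^2$,
\[
\bar\zeta=K-\mu^2+(\omega-\tfrac12)(\E r^2-\E c^2).
\]
The bound $\bar\zeta\le B$ now follows from the next two lemmas. Both concern an arbitrary $\{-1,0,1\}$-valued kernel $h$ that satisfies \eqref{eq:mono}, with $\pi=\Prob(h=0)$ and $\mu=\E h_\kappa$.

\begin{lemma}\label{lem:K}
$K\le\frac13+\frac23\mu^{3/2}+(1-\kappa^2)\{\Psi(\pi)-\frac13\}$.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to a monotone matrix.} Draw $Z_1,\dots,Z_n$ independently, and put $h_{ij}=h(Z_i,Z_j)$ for $i\ne j$ and $h_{ii}=0$. Under the uniform distribution on $\{1,\dots,n\}$, the values of $K$, $\mu$ and $\pi$ for this matrix converge almost surely to those of $h$. As $\Psi$ is continuous, it suffices to treat matrices with $h+h^\top\ge0$ entrywise.

We use a compression in the style of \citet{ak}. For $i<j$, the operation $T_{ij}$ first replaces rows $i$ and $j$ by their entrywise minimum and maximum, respectively. It then replaces columns $i$ and $j$ by their entrywise maximum and minimum, respectively. This only permutes entries, so $\mu$ and $\pi$ are unchanged. It also commutes with the nondecreasing map $h\mapsto h_\kappa$. The row step preserves all column sums of $h_\kappa$, and it moves two row sums apart while preserving their total. The column step acts symmetrically. Hence $K$ does not decrease.

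The operation preserves entrywise inequalities between real matrices. It also preserves antisymmetry. Outside the block $\{i,j\}^2$ this follows from $\max(-a,-b)=-\min(a,b)$, and on that block
\[
\begin{pmatrix}0&a\\-a&0\end{pmatrix}\longmapsto\begin{pmatrix}0&-|a|\\|a|&0\end{pmatrix}.
\]
Now $h\ge(h-h^\top)/2$, so $T_{ij}h$ dominates an antisymmetric matrix. It therefore satisfies $T_{ij}h+(T_{ij}h)^\top\ge0$.

Every exchange of unequal entries increases $\sum_{i,j}(i-j)h_{ij}$, so after finitely many operations no exchange is possible. We may thus regard $h$ as a step function $h(u,v)$ on $[0,1]^2$ that is nondecreasing in $u$, is nonincreasing in $v$, and satisfies \eqref{eq:mono}.

\emph{Step 2: an identity for $K$.} We use the rotated coordinates familiar from Young diagrams \citep{vk}. Monotone paths from $(0,0)$ to $(1,1)$ correspond to $1$-Lipschitz functions $f$ on $[0,1]$ with $f(0)=f(1)=0$, through $(u,v)=(z-f(z),z+f(z))$. Let $v_f(u)$ and $u_f(v)$ be the coordinates along the path, defined almost everywhere. Let $\chi_f(u,v)$ be $1$ if $(v-u)/2<f\{(u+v)/2\}$ and $-1$ otherwise. Its row and column means are $2v_f-1$ and $1-2u_f$.

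Put $\ell(z)=2z-1$. Substituting $du=(1-f')dz$ and $dv=(1+f')dz$ and integrating by parts, we get
\begin{align}
\iint\chi_f&=\int(\ell+2f)(1-f')\,dz=4\int f,\label{eq:mean}\\
\int(2v_f-1)^2du+\int(1-2u_f)^2dv&=\int(2\ell^2+8f^2-8\ell ff')\,dz=\frac23+16\int f^2.\label{eq:sq}
\end{align}
By monotonicity, $h=(\chi_{f_-}+\chi_{f_+})/2$ almost everywhere, for two such functions $f_-\le f_+$. They bound the sets $\{h=1\}$ and $\{h\ge0\}$. Then $h_\kappa=\frac{1-\kappa}2\chi_{f_-}+\frac{1+\kappa}2\chi_{f_+}$. Define
\[
\theta=\frac{f_+-f_-}{2},\qquad \varphi=\frac{1-\kappa}{2}f_-+\frac{1+\kappa}{2}f_+ .
\]
Both functions are $1$-Lipschitz and vanish at $0$ and $1$. By \eqref{eq:mean}, $\pi=4\int\theta$ and $\mu=4\int\varphi$.

We apply the identity $\{pa+(1-p)b\}^2=pa^2+(1-p)b^2-p(1-p)(a-b)^2$, with $p=(1-\kappa)/2$, to $r$, to $c$ and to $\varphi$. Together with \eqref{eq:sq}, it yields
\begin{equation}\label{eq:id}
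2K=\frac23+16\int\varphi^2+(1-\kappa^2)\Big\{16\int\theta^2-S(f_-,f_+)\Big\},
\end{equation}
where
\[
S(f_-,f_+)=\int(v_{f_+}-v_{f_-})^2du+\int(u_{f_+}-u_{f_-})^2dv .
\]
This identity holds for any two paths $f_-\le f_+$, with or without \eqref{eq:mono}.

\emph{Step 3: symmetrization of the ties.} The maps $z\mapsto z-f(z)$ and $z\mapsto z+f(z)$ are distribution functions on $[0,1]$. Their quantile functions are $\{u+v_f(u)\}/2$ and $\{v+u_f(v)\}/2$. Let $D(G,H)$ be the squared quadratic Wasserstein distance between distribution functions. It is the least value of $\E(X-X')^2$ over couplings, and it equals the squared $L^2$ distance between the quantile functions \citep{villani}. Mixing couplings shows that $D$ is jointly convex. Therefore
\begin{align*}
S(f_-,f_+)&=4D(z-f_+,\,z-f_-)+4D(z+f_-,\,z+f_+)\\
&\ge8D(z-\theta,\,z+\theta)=S(-\theta,\theta).
\end{align*}
The two paths $-\theta\le\theta$ describe the kernel
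\[
s_\theta(u,v)=\sgn(u-v)\,\I\big[\,|u-v|>2\theta\{(u+v)/2\}\big].
\]
This is a comparison rule on $[0,1]$, and its tie probability under the uniform law is $4\int\theta=\pi$. Apply \eqref{eq:id} to $s_\theta$ with $\kappa=0$, so that its $\varphi$ vanishes, and then apply Theorem~\ref{thm:null}. This gives
\begin{equation}\label{eq:ties}
16\int\theta^2-S(f_-,f_+)\le16\int\theta^2-S(-\theta,\theta)\le2\Psi(\pi)-\frac23 .
\end{equation}

\emph{Step 4: the treatment effect.} We claim that $f_-+f_+\ge0$. Otherwise the set of $(z,b)$ with $f_+(z)<b<-f_-(z)$ has positive measure. At $(u,v)=(z-b,z+b)$ we then have $h(u,v)=-1$ and $h(v,u)\le0$, contradicting \eqref{eq:mono}. It follows that $\varphi=(f_-+f_+)/2+\kappa\theta\ge0$.

For $t\ge0$, let $L(t)$ be the length of $\{\varphi>t\}$, and let $H(t)=\int(\varphi-t)_+\,dz$, so that $H'=-L$ almost everywhere. By the Lipschitz property, a component of $\{\varphi>t\}$ of length $l$ contributes at most $l^2/4$ to $H(t)$. Hence $H\le L^2/4$, and
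\begin{equation}\label{eq:tent}
\int\varphi^2=2\int_0^\infty H\,dt\le\int_0^\infty\sqrt H\,L\,dt=\frac23H(0)^{3/2}=\frac{\mu^{3/2}}{12}.
\end{equation}
Substituting \eqref{eq:ties} and \eqref{eq:tent} into \eqref{eq:id} proves the lemma.
\end{proof}

\begin{lemma}\label{lem:diff}
$|\E r^2-\E c^2|\le4(\mu-\mu^{3/2})$.
\end{lemma}

\begin{proof}
Let $e$ and $a$ be the symmetric and antisymmetric parts of $h_\kappa$, with row means $m$ and $g$. Since $h\le h_\kappa\le1$, we have $0\le e\le1$ and $|a|\le1-e$. Also $r=m+g$, $c=m-g$ and $\E m=\mu$. Thus $\E r^2-\E c^2=4\E(gm)$, and
\[
|\E(gm)|=\tfrac12\big|\E[a(Z,Z')\{m(Z)-m(Z')\}]\big|\le\tfrac12\E\big[\{1-e(Z,Z')\}\,|m(Z)-m(Z')|\big].
\]
Let $G_t=\{m>t\}$ and $P(t)=\Prob(Z\in G_t)$. Integrating over the level sets of $m$ shows that the right side equals $\mu-\int_0^1J(t)\,dt$, where
\[
J(t)=P(t)^2+\E\{e(Z,Z');\,Z\in G_t,\ Z'\notin G_t\}\ \ge\ \max\big[P(t)^2,\ \E(m;G_t)\big].
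\]
The last inequality uses $e\le1$ on $G_t\times G_t$. It remains to show that $\int J\ge w^3$, where $w=\sqrt\mu$. We may assume $w>0$.

Let $t_0=\inf\{t\ge0:P(t)\le w\}$. Put
\[
d=\int_0^{t_0}(P-w)\,dt\ge0,\qquad b=\E(m-t_0)_+=w^2-wt_0-d\in[0,w^2].
\]
On $[0,t_0]$ we use $P^2\ge2wP-w^2$, which gives $\int_0^{t_0}J\ge w^2t_0+2wd$. On $[t_0,1]$ we use $P(t_0)\le w$ and the Cauchy--Schwarz inequality, which give
\[
\int_{t_0}^1J\ge\E\{m(m-t_0)_+\}\ge t_0b+\frac{b^2}{w}=wb-\frac{db}{w}\ge wb-wd .
\]
The two bounds add up to $w(wt_0+d+b)=w^3$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}

The upper bounds come from Theorem~\ref{thm:alt}. Given any $F_a$, draw the cluster size independently of the outcomes. With probability $\rho_a$, let all members share one draw from $F_a$, and otherwise let their outcomes be independent. This gives ICC $\rho_a$ whenever the denominator in its definition is positive, and otherwise $\rho_a$ does not affect the variance. It therefore suffices to construct $F_1$ and $F_0$. Write $W=W_D$.

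\emph{Part (i)} follows from Theorem~\ref{thm:null}.

\emph{Part (ii).} Let $w=\sqrt W$. Take $Y(0)$ uniform on $[0,1]$ and $Y(1)=Y(0)+\I\{Y(0)>1-w\}$. There are no ties, and the net benefit is $w^2$. At $Y(0)=u\le1-w$, we have $r=2u-1$ and $c=1-2u$. For $u>1-w$, we have $r=1$ and $c=2w-1$. Hence
\[
\E r^2=\tfrac13+2w^2-\tfrac43w^3,\qquad \E c^2=\tfrac13-2w^2+\tfrac83w^3 .
\]
This gives $\bar\zeta=B$ for $\omega\ge1/2$. For $\omega<1/2$, use the pair $(-Y(0),-Y(1))$ in place of $(Y(1),Y(0))$.

\emph{Part (iii).} Take binary outcomes with success probabilities $p+W$ and $p$. As $p$ runs from $0$ to $(1-W)/2$, the tie probability runs from $1-W$ to $(1-W^2)/2$. The kernel $s(y,y')=y-y'$ is additive, so $\zeta_1+\zeta_0=\Var(s)$. Thus $\bar\zeta=B_0$, or equivalently
\begin{equation}\label{eq:bin}
K=\tfrac12(1-\pi+W^2).
\end{equation}

\emph{Part (iv).} We need a stochastically ordered example with $K\ge\Psi(\pi)$. If $\pi\ge(1-W^2)/2$, use \eqref{eq:bin} and the inequality $\Psi(\pi)\le(1-\pi)/2$, which follows from \eqref{eq:curl}. Now suppose $\pi<1/2$. By part (ii) we may assume $\pi>0$.

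Examples can be stacked on consecutive ranges of the outcome scale. Give block $b$ probability $p_b$ in both arms, and let $W_b,\pi_b,K_b,r_b,c_b$ be its own quantities. In block $b$ we have $r=\gamma_b+p_br_b$ and $c=-\gamma_b+p_bc_b$, where $\gamma_b=\sum_{b'<b}p_{b'}-\sum_{b'>b}p_{b'}$. Using $\E r_b=\E c_b$ and \eqref{eq:ord}, we obtain
\begin{equation}\label{eq:stack}
W=\sum p_b^2W_b,\qquad \pi=\sum p_b^2\pi_b,\qquad K=\tfrac13+\sum p_b^3(K_b-\tfrac13).
\end{equation}
Stacking preserves stochastic ordering. There are three cases.

(a) Suppose $W\le2\pi/3$. Start from the ordinal outcome $(x,\dots,x,y)$, for which $k\ge2$, and group consecutive categories into pairs. A pair with probabilities $x$ and $x'$ is a binary block with $\pi_b\ge1/2$. By part (iii), we may keep $\pi_b$ fixed and raise $W_b$ to any value up to $1-\pi_b$, and by \eqref{eq:bin} this does not lower $K_b$. The pair then contributes any amount in $[0,2xx']$ to $W$. The total available is $kx^2\ge k\pi/(k+1)$ for even $k$, and $(k-1)x^2+2xy\ge(k-1)\pi/k$ for odd $k$. Both are at least $2\pi/3$.

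(b) Suppose $W>2\pi/3$ and $\sqrt W+\sqrt\pi\le1$. Stack a block of probability $\sqrt W$ in which the intervention always wins, a constant block of probability $\sqrt\pi$, and a continuous block with no treatment effect. By \eqref{eq:stack},
\[
K=\tfrac13+\tfrac23W^{3/2}-\tfrac13\pi^{3/2}\ge\tfrac13\ge\Psi(\pi).
\]

(c) Suppose $W>2\pi/3$ and $\sqrt W+\sqrt\pi>1$. Let $Y(0)=1$ with probability $\pw$, and $Y(0)=3$ otherwise. Let $Y(1)=2$ with probability $\pl/(1-\pw)$, and $Y(1)=3$ otherwise. This gives the required win and loss probabilities. Stochastic ordering holds if $\pl\le\pw(1-\pw)$. As $\pw=(1-\pi+W)/2$, this is equivalent to $\pi\ge(1-\sqrt W)^2$, which is true here.

With $I=\I\{Y(1)=3\}$ and $I'=\I\{Y'(0)=3\}$, the kernel is $1-2I'+II'$. Its non-additive part has variance $\Var(I)\Var(I')\le1/16$. Hence $2K\ge1-\pi+W^2-1/16$, and
\[
2K-2\Psi(\pi)\ \ge\ \tfrac13-\pi+\tfrac{10}{9}\pi^2-\tfrac1{16}\ \ge\ \tfrac13-\tfrac9{40}-\tfrac1{16}\ >\ 0 .
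\]

\emph{Part (v).} If $\omega\ge1/2$, let the control outcome be $0$, and let the intervention outcome be $1$, $0$ or $-1$ with probabilities $\pw$, $\pi$ and $\pl$. Then $\zeta_1=\Var(h_\kappa)$ and $\zeta_0=0$, so $\bar\zeta=B_0$. The case $\omega<1/2$ is symmetric. \qed

\section{Proof of Corollary~\ref{cor:minimax}}

On each scale, $\kappa\to0$, $\mu\to0$ and $\sqrt M\,\Delta/C\to\delta$, and $C$ has a finite positive limit. Under (M), Theorem~\ref{thm:alt} gives $\limsup\bar\zeta\le\Psi(\pi)$. If instead the total variation distance tends to zero, then $\zeta_1$, $\zeta_0$ and the tie probability differ by $o(1)$ from their values when both arms have law $F_0$. Theorem~\ref{thm:null} then gives the same conclusion.

Along any subsequence with $\bar\zeta\to\zeta^\circ$, Proposition~\ref{prop:clt} shows that the power tends to $\Phi(\delta/\sqrt{\lambda\zeta^\circ}-z_{1-\alpha/2})$, read as $1$ when $\zeta^\circ=0$. This proves the inequality.

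For attainment, let $F_0$ be the extremal law of Theorem~\ref{thm:null}, taken with bounded support. Obtain $F_1$ by mixing $F_0$, with weight $1-W_D$, and a point mass above its support, with weight $W_D$. Form clusters as in the proof of Theorem~\ref{thm:sharp}. The net benefit is $W_D$, the tie probability tends to $\pi$, and $\zeta_1,\zeta_0\to\Psi(\pi)$. Setting the limiting power equal to $1-\beta$ gives \eqref{eq:mstar}. \qed

\begin{thebibliography}{99}
\bibitem[Ahlswede and Katona(1978)]{ak} Ahlswede, R. and Katona, G. O. H. (1978). Graphs with maximal number of adjacent pairs of edges. \emph{Acta Math. Acad. Sci. Hungar.} 32, 97--120.
\bibitem[Bamber(1975)]{bamber} Bamber, D. (1975). The area above the ordinal dominance graph and the area below the receiver operating characteristic graph. \emph{J. Math. Psych.} 12, 387--415.
\bibitem[Barnhart et~al.(2025)]{barnhart} Barnhart, H. et al. (2025). Sample size and power calculations with win measures based on hierarchical endpoints. \emph{Stat. Med.} 44.
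\bibitem[Birnbaum and Klose(1957)]{bk} Birnbaum, Z. W. and Klose, O. M. (1957). Bounds for the variance of the Mann--Whitney statistic. \emph{Ann. Math. Statist.} 28, 933--945.
\bibitem[Brunner et~al.(2021)]{brunner} Brunner, E., Vandemeulebroecke, M. and M\"utze, T. (2021). Win odds: an adaptation of the win ratio to include ties. \emph{Stat. Med.} 40, 3367--3384.
\bibitem[Buyse(2010)]{buyse} Buyse, M. (2010). Generalized pairwise comparisons of prioritized outcomes in the two-sample problem. \emph{Stat. Med.} 29, 3245--3257.
\bibitem[Chen and Li(2026)]{chen} Chen, X. and Li, F. (2026). Optimal estimation of generalized causal effects in cluster-randomized trials with multiple outcomes. arXiv:2601.13428.
\bibitem[Fang, Cao and Li(2025)]{fcl} Fang, X., Cao, Z. and Li, F. (2025). Sample size determination for win statistics in cluster-randomized trials. arXiv:2510.22709.
\bibitem[Fang et~al.(2026)]{fang26} Fang, X., Tong, G., Huang, Y., Wilson, F. P., Heagerty, P. J. and Li, F. (2026). Statistical inference with win statistics in cluster-randomized trials with hierarchical composite outcomes. arXiv:2604.18341.
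\bibitem[Finkelstein and Schoenfeld(1999)]{fs} Finkelstein, D. M. and Schoenfeld, D. A. (1999). Combining mortality and longitudinal measures in clinical trials. \emph{Stat. Med.} 18, 1341--1354.
\bibitem[Goodman(1959)]{goodman} Goodman, A. W. (1959). On sets of acquaintances and strangers at any party. \emph{Amer. Math. Monthly} 66, 778--783.
\bibitem[Jiang et~al.(2011)]{jiang} Jiang, X., Lim, L.-H., Yao, Y. and Ye, Y. (2011). Statistical ranking and combinatorial Hodge theory. \emph{Math. Program.} 127, 203--244.
\bibitem[Kendall and Babington Smith(1940)]{kendall} Kendall, M. G. and Babington Smith, B. (1940). On the method of paired comparisons. \emph{Biometrika} 31, 324--345.
\bibitem[Lee et~al.(2026)]{lee} Lee, K. M., Fang, X., Li, F. and Harhay, M. O. (2026). Who's winning? Clarifying estimands based on win statistics in cluster randomized trials. arXiv:2602.11403.
\bibitem[Mao et~al.(2022)]{mao} Mao, L., Kim, K. and Miao, X. (2022). Sample size formula for general win ratio analysis. \emph{Biometrics} 78, 1257--1268.
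\bibitem[Phaibulpanich(2026)]{phai} Phaibulpanich, A. (2026). How wrong can a rank-based sample-size calculation be? A sharp bound of 16/9 for ordinal outcomes. arXiv:2609.06575.
\bibitem[Pocock et~al.(2012)]{pocock} Pocock, S. J., Ariti, C. A., Collier, T. J. and Wang, D. (2012). The win ratio: a new approach to the analysis of composite endpoints in clinical trials based on clinical priorities. \emph{Eur. Heart J.} 33, 176--182.
\bibitem[Razborov(2008)]{razborov} Razborov, A. A. (2008). On the minimal density of triangles in graphs. \emph{Combin. Probab. Comput.} 17, 603--618.
\bibitem[Vershik and Kerov(1977)]{vk} Vershik, A. M. and Kerov, S. V. (1977). Asymptotics of the Plancherel measure of the symmetric group and the limiting form of Young tableaux. \emph{Soviet Math. Dokl.} 18, 527--531.
\bibitem[Villani(2003)]{villani} Villani, C. (2003). \emph{Topics in Optimal Transportation}. American Mathematical Society.
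\bibitem[Yu and Ganju(2022)]{yu} Yu, R. X. and Ganju, J. (2022). Sample size formula for a win ratio endpoint. \emph{Stat. Med.} 41, 950--963.
\bibitem[Zhang et~al.(2026)]{forss} Zhang, B., Barnhart, H. X., Wu, Y. and Matsouaka, R. A. (2026). The FORSS framework for sample size and power calculations with win statistics for hierarchical endpoints. arXiv:2605.17240.
\bibitem[Zhang and Jeong(2021)]{zhang} Zhang, D. and Jeong, J.-H. (2021). Inference on win ratio for cluster-randomized semi-competing risk data. \emph{Jpn. J. Stat. Data Sci.} 4, 1263--1292.
\end{thebibliography}

\end{document}
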